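# Central limit theorems for the disordered monomer–dimer model: zero temperature, two moments, and the optimal rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a central limit theorem for the free energy of the disordered monomer–dimer model under a second moment assumption, on every sequence of graphs with tight degrees. Under a condition on the supports of the weights, it also holds at zero temperature. In particular, the maximum weight of a matching with exponential, uniform $[0,1]$ or Gaussian edge weights is asymptotically normal on every bounded-degree graph sequence whose number of edges diverges. At positive temperature and bounded degree we obtain the optimal Berry–Esseen rate under a third moment assumption.

## 1. Introduction

Let $G=(V,E)$ be a finite simple graph. Give its edges weights $w_e$ distributed as $w$, and its vertices weights $\nu_x$ distributed as $\nu$, all independent. For a matching $M$, put
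$$\mathcal H(M)=\sum_{e\in M}w_e+\sum_{x\text{ unmatched}}\nu_x .$$
The free energy is
$$F=\beta^{-1}\log\sum_M e^{\beta\mathcal H(M)}\quad(0<\beta<\infty),\qquad F=\max_M\mathcal H(M)\quad(\beta=\infty).$$
With $\Phi$ the standard normal distribution function, write
$$\delta(G)=\sup_{s\in\mathbb R}\Big|\mathbf P\Big(\frac{F-\mathbf EF}{\sqrt{\operatorname{Var}F}}\le s\Big)-\Phi(s)\Big|.$$

### Previous results

**Positive temperature.** Dey and Krishnan [DK] proved a central limit theorem (CLT) on cylinder graphs. Lam and Sen [LS1] proved it on bounded-degree graphs under four moments, with a bound on $\delta(G)$ that is at best of order $|E|^{-1/4}$. They also proved it, without a rate, under $2+\epsilon$ moments when the volume growth is subexponential. They asked whether:

- two moments suffice, with no growth assumption;
- the degree bound can be relaxed to include sparse Erdős–Rényi graphs;
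- the CLT holds at zero temperature.

**Zero temperature.** The CLT is known for special families of graphs.

- Krishnan and Ray [KR] treat discrete tori, for a class of absolutely continuous laws with $4+\epsilon$ moments.
- Cao [Ca] treats sparse Erdős–Rényi graphs with exponential weights. Sturm and Wemheuer [SW] extend this to inhomogeneous random graphs.
- Jing, Lam and Sen [JLS] treat exponential weights on bounded-degree graphs of diverging girth, and on random graphs with prescribed bounded degrees.

These proofs use correlation decay. At zero temperature, correlation decay on general bounded-degree graphs is a conjecture; see [LS2, KL] for partial results.

### New results

Let $b_D(G)$ be the number of edges with an endpoint of degree greater than $D$. A sequence $(G_k)$ has *tight degrees* if
$$\lim_{D\to\infty}\limsup_{k\to\infty}\frac{b_D(G_k)}{|E(G_k)|}=0. \tag{1.1}$$

Let $I$ and $J$ be the closed supports of $w$ and $\nu$. At zero temperature we use the following condition, in which either interval may be empty:
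$$\text{there is }\theta\in[-\infty,\infty]\text{ with }(\inf J,\theta)\subset J\text{ and }(2\theta,\sup I)\subset I. \tag{1.2}$$

**Theorem 1.** *Let $\beta\in(0,\infty]$. Assume that $\mathbf Ew^2+\mathbf E\nu^2<\infty$ and that $w$ is not constant. If $\beta=\infty$, assume also (1.2) and $\sup I>2\inf J$. If $(G_k)$ has tight degrees and $|E(G_k)|\to\infty$, then $\delta(G_k)\to0$.*

The inequality $\sup I>2\inf J$ only excludes the case where the empty matching is always optimal. Condition (1.2) requires no density. It holds in each of these cases:

- $\nu=0$ and $(0,\sup I)\subset I$. This covers maximum weight matching with exponential, gamma, uniform $[0,1]$ or Gaussian weights.
- $I=\mathbb R$ or $I=(-\infty,b]$, with $\nu$ arbitrary.
- $J=\mathbb R$ or $J=[a,\infty)$, with $w$ arbitrary.

Since $b_D\le D^{-1}\sum_x\deg(x)^2$, the convergence is uniform over graphs with $\sum_x\deg(x)^2\le A|E|$, for each fixed $A$. Hence $\delta(G)\to0$ in probability for the Erdős–Rényi graph $G(N,c/N)$, where $\delta$ is computed given the graph.

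**Theorem 2.** *Let $\beta<\infty$. Assume that $\mathbf Ew^2+\mathbf E\nu^2<\infty$ and that $w$ is not constant. If $G$ has maximum degree at most $D$ and $m\ge1$ edges, then*
$$\delta(G)\le C\Big(m^{-1/2}+\mathbf E\big[w^2\min(1,|w|/\sqrt m)\big]+\mathbf E\big[\nu^2\min(1,|\nu|/\sqrt m)\big]\Big),$$
*where $C$ depends only on $D$, $\beta$ and the two laws. In particular, $2+\epsilon$ moments give $\delta(G)=O(m^{-\epsilon/2})$ for $0<\epsilon\le1$.*

Three moments therefore give the rate $m^{-1/2}$. This rate is optimal: for $m$ disjoint edges, $\nu=0$ and two-valued $w$, the free energy is an affine image of a binomial variable.

Theorem 1 answers the first question of [LS1], the second in quenched form, and the third under (1.2). At zero temperature we obtain no rate and do not prove the correlation decay conjecture. We also do not treat fluctuations caused by randomness of the graph, which [Ca, SW, JLS] include.

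### Method

Theorem 1 does not use correlation decay. The cost of deleting a vertex is $1$-Lipschitz in the vertex weights for the supremum norm, so its gradient has $\ell^1$ norm at most one, at every temperature. A local comparison turns this into an $O(|V|+|E|)$ bound on the expected sum of the absolute mixed second differences of $F$, once a small fraction of the weights is frozen. That first moment bound suffices for the CLT. Theorem 2 also uses a disagreement path, as in [vdB, LS1], and the monotonicity of $F$.

## 2. Preliminaries

By rescaling, assume $\beta\in\{1,\infty\}$. If $\nu$ is constant, delete all isolated vertices; this does not change $\delta(G)$.

Put $n=|V|+|E|$ and write $X=(X_i)_{i\in V\cup E}$ for the weights. Let $V(i)=\{x\}$ if $i$ is the vertex $x$, and $V(i)=\{x,y\}$ if $i$ is the edge $xy$. Write $N[U]$ for the closed neighbourhood of $U$ in $G$.

Let $X'$ be an independent copy of $X$, and let $X^i$ be $X$ with $X_i$ replaced by $X_i'$. Set $\Delta_if=f(X)-f(X^i)$. We often use the Efron–Stein inequality
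$$\operatorname{Var}f\le\tfrac12\sum_i\mathbf E|\Delta_if|^2 .$$
The function $F$ is nondecreasing and $1$-Lipschitz in each coordinate.

### 2.1 The cavity recursion

Put $a\oplus b=\log(e^a+e^b)$ if $\beta=1$, and $a\oplus b=\max(a,b)$ if $\beta=\infty$. An iterated $\oplus$ is nondecreasing and is $1$-Lipschitz for the supremum norm of its arguments.

For a subgraph $H$, let $F(H)$ be its free energy and let $B_x(H)=F(H)-F(H-x)$. Splitting according to the partner of $x$ gives the Heilmann–Lieb recursion [HL]:
$$B_x(H)=\nu_x\oplus\bigoplus_{y\sim_Hx}\big(w_{xy}-B_y(H-x)\big). \tag{2.1}$$
In particular,
$$\nu_x\le B_x(H)\le\nu_x\oplus\bigoplus_{y\sim_H x}(w_{xy}-\nu_y). \tag{2.2}$$

Splitting according to whether the coordinate $i$ contributes to $\mathcal H(M)$ gives
$$F(H)=F(H-V(i))+\big(X_i\oplus K_i(H)\big), \tag{2.3}$$
where, for a vertex $x$ and an edge $e=xy$,
$$K_x(H)=\bigoplus_{y\sim_Hx}\big(w_{xy}-B_y(H-x)\big),\qquad K_e(H)=B_x(H-e)+B_y(H-x). \tag{2.4}$$
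Neither $F(H-V(i))$ nor $K_i(H)$ depends on $X_i$. Write $K_i=K_i(G)$. For an isolated vertex, $K_x=-\infty$ and its differences are read as zero.

For $s>s'$, the function $K\mapsto s\oplus K-s'\oplus K$ is nonnegative, nonincreasing and $1$-Lipschitz. Hence
$$|\Delta_j\Delta_iF|\le|\Delta_jK_i|\qquad(i\ne j). \tag{2.5}$$

For $e=xy$, let $\lambda_e=\exp(w_e-\nu_x-\nu_y)$. Write $\partial_u=\partial/\partial\nu_u$.

**Lemma 3.**

*(a) Changing every vertex weight by at most $\epsilon$ changes $B_x(H)$ by at most $\epsilon$, and $K_i(H)$ by at most $2\epsilon$. Consequently, for fixed edge weights and Lebesgue-almost all vertex weights,*
$$\sum_u|\partial_uB_x(H)|\le1. \tag{2.6}$$

*(b) Let $\beta=1$, let $H$ have maximum degree at most $D$, and put $\ell=\log(1+D\Lambda)$. Deleting any set of edges with $\lambda_e\le\Lambda$ changes $B_x(H)$ by at most $\ell$. If no deleted edge meets $V(i)$, it changes $K_i(H)$ by at most $2\ell$.*

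*Proof.* In (a), the bound for $B_x$ follows from (2.1) by induction on $|V(H)|$. Rademacher's theorem and the duality of $\ell^1$ and $\ell^\infty$ give (2.6).

In (b), by (2.2), each deleted edge at $x$ contributes at most $\Lambda e^{\nu_x}$ to $e^{B_x(H)}$ in (2.1). Absorbing these terms into $\nu_x$ increases it by at most $\ell$, and the same induction applies.

The bounds for $K_i$ follow from (2.4). ∎

### 2.2 The variance

As in [DK, LS1], we project onto single coordinates.

**Lemma 4.** *Assume the hypotheses of Theorem 1 on the weights. If at least half the edges have both endpoints of degree at most $D$, then $cn\le\operatorname{Var}F\le Cn$. The constants $c,C>0$ depend only on $D$ and the laws.*

*Proof.* The upper bound is Efron–Stein. For the lower bound, orthogonality gives
$$\operatorname{Var}F\ge\sum_i\operatorname{Var}\mathbf E[F\mid X_i].$$
For any $t_0$ and $s>s'$,
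$$\mathbf E[s\oplus K_e-s'\oplus K_e]\ge\mathbf P(K_e\le t_0)\,(s\oplus t_0-s'\oplus t_0).$$
By (2.3), it follows that
$$\operatorname{Var}\mathbf E[F\mid w_e]\ge\mathbf P(K_e\le t_0)^2\operatorname{Var}(w\oplus t_0). \tag{2.7}$$
Call an edge *low* if both its endpoints have degree at most $D$.

If $\beta=1$, then (2.2) and (2.4) give a $t_0$ such that $\mathbf P(K_e\le t_0)\ge\frac12$ for every low edge. Also $\operatorname{Var}(w\oplus t_0)>0$.

If $\beta=\infty$, choose $\max(\inf I,2\inf J)<t_0<\sup I$. Then $\operatorname{Var}(w\oplus t_0)>0$. Let $e=xy$ be low. With probability at least $c$, we have $\nu_x+\nu_y<t_0$ and all edges meeting $e$ have weight below $t_0$. On this event, take an optimal matching.

- If it contains an edge $f$ meeting $e$, then (2.3) gives $K_f\le w_f<t_0$.
- Otherwise $x$ and $y$ are unmatched, and (2.3) gives $K_e\le\nu_x+\nu_y<t_0$.

Thus some edge $f$ meeting $e$, possibly $e$ itself, has $\mathbf P(K_f\le t_0)\ge c/(2D)$. Each $f$ meets at most $2D$ low edges.

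In both cases, summing (2.7) gives $\operatorname{Var}F\ge c|E|$. Each isolated vertex contributes a further $\operatorname{Var}\nu$, and there are at most $2|E|$ other vertices. ∎

### 2.3 A Stein identity

We use a martingale form of Chatterjee's identity [Ch]; see also [Du]. Let $f\in L^2$ be a function of independent variables $X_1,\dots,X_n$. Let $\mathbf E_i$ denote integration over $X_i$, and put
$$q_i=f-\mathbf E_if,\qquad d_i=\mathbf E[q_i\mid X_1,\dots,X_i],\qquad s_i=\mathbf E_i[d_iq_i],\qquad S=\sum_is_i .$$
The $d_i$ are the martingale differences of $f$, so $\mathbf ES=\operatorname{Var}f$. For bounded measurable $\psi$ and $\chi$,
$$\mathbf E[(f-\mathbf Ef)\psi(f)]-\mathbf E[S\chi(f)]
=\sum_i\mathbf E\Big[d_i\Big(\Delta_i\psi(f)-\chi(f(X^i))\,\Delta_if\Big)\Big]. \tag{2.8}$$
Indeed, $\mathbf E_id_i=0$ gives $\mathbf E[d_i\psi(f(X^i))]=0$ and $\mathbf E_i[d_i\Delta_if]=s_i$. Since $s_i$ does not depend on coordinate $i$, we also have $\mathbf E[s_i\chi(f(X^i))]=\mathbf E[s_i\chi(f)]$.

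The product rule gives
$$\Delta_jS=\sum_{i\ne j}\mathbf E_i\big[q_i\,\Delta_jd_i+d_i(X^j)\,\Delta_jq_i\big]. \tag{2.9}$$

**Lemma 5.** *Suppose $|\Delta_if|\le a$ for all $i$. Put $\sigma^2=\operatorname{Var}f$ and $\Gamma=\sum_{i\ne j}\mathbf E|\Delta_j\Delta_if|$. Then*
$$\big|\mathbf Ee^{\mathrm it(f-\mathbf Ef)}-e^{-\sigma^2t^2/2}\big|\le|t|^3(a^2\Gamma+a^3n).$$

*Proof.* We have $|q_i|,|d_i|\le a$. Jensen's inequality gives
$$\mathbf E|\Delta_jd_i|\le\mathbf E|\Delta_jq_i|\le\mathbf E|\Delta_j\Delta_if|.$$
So (2.9) yields $\sum_j\mathbf E|\Delta_jS|\le2a\Gamma$.

Let $\psi(u)=e^{\mathrm it(u-\mathbf Ef)}$ and $\varphi(t)=\mathbf E\psi(f)$. The martingale differences of $\psi(f)$ are bounded by $a|t|$. The $j$th martingale difference of $S$ has $L^1$ norm at most $\mathbf E|\Delta_jS|$. By orthogonality of martingale differences,
$$|\mathbf E[(S-\sigma^2)\psi(f)]|\le2a^2|t|\Gamma .$$

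Apply (2.8) with $\chi=\psi'$. By Taylor's formula its right side has modulus at most $na^3t^2/2$. Therefore
$$|\varphi'(t)+\sigma^2t\varphi(t)|\le t^2(2a^2\Gamma+na^3/2).$$
Multiplying by $e^{\sigma^2t^2/2}$ and integrating proves the lemma. ∎

## 3. Proof of Theorem 1

We omit the index $k$. Put $\hat F=(F-\mathbf EF)/\sqrt n$. By Lemma 4, $\operatorname{Var}\hat F$ eventually lies in a compact subset of $(0,\infty)$. By passing to subsequences along which it converges, it suffices to prove that for each $t$,
$$\mathbf Ee^{\mathrm it\hat F}-e^{-t^2\operatorname{Var}(\hat F)/2}\longrightarrow0. \tag{3.1}$$

### 3.1 Smoothing the vertex weights

Fix $\epsilon\in(0,1)$. Replace $\nu_x$ by $\nu_x+\epsilon\zeta_x$, where the $\zeta_x$ are independent and uniform on $[0,1]$. Call the new free energy $F^\epsilon$.

By Lemma 3(a), this replacement changes each $X_i\oplus K_i$ by at most $2\epsilon$. By (2.3), resampling one $w_e$ or one pair $(\nu_x,\zeta_x)$ therefore changes $F^\epsilon-F$ by at most $4\epsilon$. Efron–Stein gives
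$$\operatorname{Var}(F^\epsilon-F)\le8\epsilon^2n .$$
So the left side of (3.1) changes by $O_t(\epsilon)$, uniformly in the graph. It is enough to prove (3.1) for each fixed $\epsilon$.

For the rest of Section 3, the symbols $\nu$, $X$ and $F$ refer to the smoothed model, while $J$ remains the support of the original weight $\nu^0$. The smoothed weight has density
$$\rho(s)=\epsilon^{-1}\mathbf P(s-\epsilon<\nu^0<s).$$
This density is bounded and lower semicontinuous, and it is positive exactly on the open set $O=J+(0,\epsilon)$. It is therefore bounded below on compact subsets of $O$. Also, (2.6) now holds almost surely.

Call compact sets $A_V\subset O$ and $A_E\subset I$ *admissible* if $\mathbf P(\nu\in A_V)\ge\frac12$, $\mathbf P(w\in A_E)\ge\frac12$, and, when $\beta=\infty$, there is $\tau\in\mathbb R$ such that:

- **(A1)** $\inf I<2\tau$ and $[2\tau,\max A_E]\subset I$, where the interval may be empty;
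- **(A2)** either $A_V\subset[\tau,\infty)$, or $[\min A_V,\tau']\subset A_V$ for some $\tau'>\tau$.

Any two such compact sets of probability at least $\frac12$ become admissible after enlarging $A_V$. To see this, put $a_0=\min A_V$, and note that (1.2) implies (A1) whenever $\tau>\theta$.

- If $\theta<a_0$, take $\tau=a_0$.
- If $a_0\le\theta<\infty$, then $\inf J<a_0$ and $O\supset(\inf J,\theta+\epsilon)$. Take $\tau=\theta+\epsilon/3$ and add $[a_0,\theta+2\epsilon/3]$ to $A_V$.
- If $\theta=\infty$, then $O=(\inf J,\infty)$. Take $\tau>\max(a_0,\frac12\max A_E)$ and add $[a_0,\tau+1]$ to $A_V$.

Thus admissible sets exist with probabilities arbitrarily close to one.

### 3.2 The local comparison

Fix $D$ and admissible sets. In this subsection and the next, constants may depend on these choices, on $\epsilon$ and on the laws, but not on the graph. Define
$$\mathcal A_z=\{\nu_u\in A_V\text{ for all }u\in N[z],\ \ w_{zy}\in A_E\text{ for all }y\sim z\}.$$

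**Lemma 6.** *Let $x,z$ be distinct vertices of a subgraph $H$ that are not adjacent in $G$. Suppose $\deg_Gz\le D$ and $H$ contains all edges of $G$ at $z$. Put $B=B_x(H)$. There is a function $B^z$ of the weights, depending neither on $\nu_z$ nor on the weights of edges at $z$, such that*
$$\mathbf E\big[|B-B^z|;\mathcal A_z\big]\le C\sum_{u\in N[z]}\mathbf E|\partial_uB| .$$

*Proof.* Put $H_1=H$, $H_2=H-x$ and $g=B_z(H_1)-B_z(H_2)$. Then
$$B=B_x(H-z)+g,\qquad\partial_zB=\partial_zg .$$

**The case $\beta=1$.** Let $p_r=e^{\nu_z-B_z(H_r)}$ for $r=1,2$. Then $g=\log(p_2/p_1)$ and $\partial_zg=p_1-p_2$. By (2.2), $p_1,p_2\ge c$ on $\mathcal A_z$. Hence $|g|\le C|\partial_zB|$ there, and we take $B^z=B_x(H-z)$.

**The case $\beta=\infty$.** We first treat configurations with high vertex weights, then reduce to them.

*Step 1.* Let $\mathcal A_z^+=\mathcal A_z\cap\{\nu_u\ge\tau\text{ for all }u\in N[z]\}$. We claim that
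$$\mathbf E[|g|;\mathcal A_z^+]\le C\,\mathbf E|\partial_zB|. \tag{3.2}$$

Condition on all weights except $\nu_z$ and $(w_{zy})_{y\sim z}$. We may assume $\nu_y\ge\tau$ for all $y\sim z$. The numbers $b_y^r=B_y(H_r-z)$ are now fixed, and they are at least $\tau$ by (2.2). By (2.1),
$$B_z(H_r)=\nu_z+\max_{y\sim z}(w_{zy}-\nu_z-b_y^r)^+, \tag{3.3}$$
where an empty maximum is zero.

Let $s_0=\min(A_V\cap[\tau,\infty))$. Let $T_y$ be the set of numbers strictly between $b_y^1$ and $b_y^2$ that are at most $\max A_E-s_0$, and let $|T_y|$ be its length. On $\mathcal A_z^+$ we have $w_{zy}-\nu_z\le\max A_E-s_0$. So (3.3) gives
$$|g|\le\sum_{y\sim z}|T_y|\qquad\text{on }\mathcal A_z^+. \tag{3.4}$$

Choose $\eta>0$ with $[s_0-\eta,s_0+\eta]\subset O$ and $\mathbf P(w<2\tau-\eta)>0$. For a fixed $y\sim z$, consider the event
$$|\nu_z-s_0|<\eta,\qquad w_{zy}-\nu_z\in T_y,\qquad w_{zy'}<2\tau-\eta\ \text{ for all }y'\sim z,\ y'\ne y .$$
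On this event, $w_{zy'}-\nu_z-b^r_{y'}<0$ for every $y'\ne y$ and both $r$. The quantity $w_{zy}-\nu_z-b_y^r$ is positive for one $r$ and negative for the other. Thus (3.3) gives $|\partial_zB|=1$.

The conditional probability of the event is at least
$$c\,\mathbf E\int_{T_y}\rho(w-b)\mathbf 1_{\{|w-b-s_0|<\eta\}}\,db
\ \ge\ c'\int_{T_y}\mathbf P(|w-b-s_0|<\eta)\,db\ \ge\ c''|T_y| .$$
For the last inequality, note that $b+s_0\in[2\tau,\max A_E]\subset I$. On this compact interval the function $t\mapsto\mathbf P(|w-t|<\eta)$ is positive and lower semicontinuous, hence bounded below.

Summing over $y$, using (3.4), and removing the conditioning proves (3.2).

*Step 2.* If $\min A_V<\tau$, let $R:\mathbb R\to\mathbb R$ map $[\min A_V,\tau)$ affinely onto $[\tau,\tau')$ and fix every other point. Otherwise let $R$ be the identity. By (A2) and the bounds on $\rho$:

1. the image under $R$ of the measure $\rho\mathbf 1_{A_V}\,ds$ is at most $C\rho\mathbf 1_{A_V\cap[\tau,\infty)}\,ds$;
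2. for Lipschitz $\phi$ and $s\in A_V$, we have $|\phi(R(s))-\phi(s)|\le\int_{A_V}|\phi'|\le C\int|\phi'|\rho$.

Let $\tilde X$ be obtained from $X$ by applying $R$ to $\nu_u$ for every $u\in N[z]$. Make these at most $D+1$ changes one at a time. At each change, use property 1 for the coordinates already changed and property 2 for the current one. This gives
$$\mathbf E\big[|B(X)-B(\tilde X)|;\mathcal A_z\big]\le C\sum_{u\in N[z]}\mathbf E|\partial_uB| .$$
Property 1 and (3.2) also give
$$\mathbf E[|g(\tilde X)|;\mathcal A_z]\le C\,\mathbf E[|g|;\mathcal A_z^+]\le C\,\mathbf E|\partial_zB|.$$
Take $B^z=B(\tilde X)-g(\tilde X)$, which is $B_x(H-z)$ evaluated at $\tilde X$. ∎

### 3.3 Mixed differences

Call a vertex $z$ *light* if every vertex of $N[z]$ has degree at most $D$. Call a coordinate $i$ *light* if all vertices of $V(i)$ are light. Call $i$ *free* if it is light and $\mathcal A_z$ holds for all $z\in V(i)$. All other coordinates are *frozen*.

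Let $A_i$ be $A_V$ or $A_E$ according to the type of $i$. Put $Y_i=X_i$ if $X_i\notin A_i$, and $Y_i=*$ otherwise. The set of free coordinates is determined by $Y$. Let $\mathcal G$ be the $\sigma$-field generated by $Y$ and the frozen weights.

Given $\mathcal G$, the free weights are independent, each with its law conditioned on $A_i$. In this subsection only, $X_i'$ is drawn from that conditioned law. Then $|\Delta_iF|\le a$ for free $i$, where $a=\max(\operatorname{diam}A_V,\operatorname{diam}A_E)$. We claim that
$$\mathbf E\sum_{i\ne j\text{ both free}}|\Delta_j\Delta_iF|\le Cn. \tag{3.5}$$

Fix a light $i$. At most $C$ light coordinates $j$ have $V(j)$ within distance $2$ of $V(i)$, and each contributes at most $2a$.

For every other light $j$, (2.4) and (2.5) bound $|\Delta_j\Delta_iF|$ by a sum of at most $\max(D,2)$ terms $|\Delta_jB|$. Here $B=B_x(H)$ runs through the functions appearing in (2.4), a list that does not depend on $j$.

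Choose $z=z(j)\in V(j)$. It is at distance at least $3$ from $V(i)$, so Lemma 6 applies. Replacing $X$ by $X^j$ preserves $B^z$, and it preserves the restriction of $\mathbf P$ to the product event $\mathcal A_z$. Hence
$$\mathbf E[|\Delta_jB|;\,j\text{ free}]\le2\,\mathbf E[|B-B^z|;\mathcal A_z]\le C\sum_{u\in N[z(j)]}\mathbf E|\partial_uB| .$$
Each $u$ occurs for at most $(D+1)^2$ light coordinates $j$. By (2.6), the sum over $j$ is at most $C$. Summing over $i$ proves (3.5).

Put $\alpha=\mathbf E[\hat F\mid\mathcal G]$ and $v=\operatorname{Var}(\hat F\mid\mathcal G)$. Applying Lemma 5 conditionally on $\mathcal G$ and using (3.5), we obtain
$$\mathbf E\big|\mathbf E[e^{\mathrm it\hat F}\mid\mathcal G]-e^{\mathrm it\alpha-t^2v/2}\big|\le C|t|^3n^{-1/2}. \tag{3.6}$$

### 3.4 Removing the conditioning

Let $v_0=\max(\mathbf Ew^2,\mathbf E\nu^2)$. Let $\Psi(X)$ be any real or complex function that is $1$-Lipschitz in each coordinate. Then, with $X'$ again an unconditioned copy,
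$$\operatorname{Var}\mathbf E[\Psi\mid\mathcal G]\le\sum_i\mathbf E[(X_i-X_i')^2;X_i\notin A_i]+2v_0\,\mathbf E\#\{\text{frozen }i\}. \tag{3.7}$$

To prove this, decompose the variance by conditioning on $Y$. Resampling $X_i$ changes $\mathbf E[\Psi\mid Y]$ by $\mathbf E[\Delta_i\Psi\mid Y,Y_i']$, and this change vanishes when $Y_i=Y_i'=*$. Efron–Stein and Jensen therefore bound $\operatorname{Var}\mathbf E[\Psi\mid Y]$ by the first term.

Given $Y$, the function $\mathbf E[\Psi\mid\mathcal G]$ is $1$-Lipschitz in each frozen weight. These weights are conditionally independent with variances at most $2v_0$. Efron–Stein gives the second term.

Now fix $\kappa>0$. At most $2b_D$ vertices are not light. So for any $D_0$, at most $b_{D_0}+2(D_0+1)b_D$ coordinates are not light. A light coordinate is frozen with probability at most $2(2D+1)\max_i\mathbf P(X_i\notin A_i)$.

Using (1.1), choose first $D_0$, then $D$, then the admissible sets, so that the right side of (3.7) is at most $\kappa^2n$ for all large $k$. Applying (3.7) to $F$ and to $\sqrt n\,e^{\mathrm it\hat F}/t$ gives
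$$\mathbf E\alpha^2\le\kappa^2,\qquad\mathbf E\big|\mathbf E[e^{\mathrm it\hat F}\mid\mathcal G]-\mathbf Ee^{\mathrm it\hat F}\big|\le\kappa|t| .$$
Together with (3.6), this yields
$$\mathbf E\big|e^{-t^2v/2}-\mathbf Ee^{\mathrm it\hat F}\big|\le2\kappa|t|+o(1). \tag{3.8}$$

Conditional Efron–Stein gives $0\le v\le2v_0$. If $v'$ is an independent copy of $v$, then (3.8) at $t=1$ implies
$$\mathbf E|v-\mathbf Ev|\le\mathbf E|v-v'|\le2e^{v_0}\mathbf E|e^{-v/2}-e^{-v'/2}|\le8e^{v_0}\kappa+o(1).$$
Also $\operatorname{Var}\hat F-\mathbf Ev=\mathbf E\alpha^2\le\kappa^2$. By (3.8), the modulus of the left side of (3.1) has limit superior at most
$$2\kappa|t|+\tfrac12t^2(8e^{v_0}\kappa+\kappa^2).$$
Letting $\kappa\to0$ proves (3.1), and hence Theorem 1. ∎

## 4. Proof of Theorem 2

We return to the original weights. Now $\beta=1$, all degrees are at most $D$, and constants depend only on $D$ and the laws. Let $\mu_H(M)\propto\prod_{e\in M}\lambda_e$ be the Gibbs measure of $H$. Define $q_i,d_i,S$ as in Section 2.3, with $f=F$. The main step is to prove
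$$\operatorname{Var}S\le Cn. \tag{4.1}$$

### 4.1 A disagreement path

Given the weights, define a random self-avoiding path $\gamma$ in $H$ starting at $x$. It is the natural walk on Godsil's path tree [Go].

- With probability $\mu_H(x\text{ unmatched})$, stop.
- With probability $\mu_H(xy\in M)$, move to $y$ and continue by the same rule in $H-x$.

There is a coupling of $\gamma$ with $M\sim\mu_H$ and $M'\sim\mu_{H-x}$ in which $M\triangle M'$ is the edge set of $\gamma$. If the path stops at once, take $M=M'\sim\mu_{H-x}$. If it moves to $y$, inductively couple $M'\sim\mu_{H-x}$ with $M''\sim\mu_{H-x-y}$, and put $M=M''\cup\{xy\}$. From now on, take $H=G$.

Call an edge *strong* if $\lambda_e>\Lambda$, and a vertex *bad* if it meets a strong edge. Let $\mathcal C$ be the set of vertices joined to $N[\gamma]$ by a possibly empty path of strong edges.

**Lemma 7.** *For a large enough constant $\Lambda$, we have $\mathbf E[|\mathcal C|^2\mid X_j]\le C$ whenever the starting point $x$ belongs to $V(j)$.*

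*Proof.* A vertex is bad with probability at most $p=D\,\mathbf P(\lambda_e>\Lambda)$, and $p\to0$ as $\Lambda\to\infty$. For vertices outside $N[x]$ at mutual distances at least $3$, these events are independent of each other and of $X_j$.

There are at most $D^{2s}$ connected sets of $s$ vertices containing $x$, as one sees by traversing a spanning tree. A ball of radius $2$ has at most $D^2+1$ vertices. So, given $X_j$, the probability that one of these sets is at least half bad is at most
$$D^{2s}\,2^s\,p^{(s/2-D-1)^+/(D^2+1)}\le Ce^{-s}$$
for large $\Lambda$. Let $Q$ be the largest size of a connected set containing $x$ that is at least half bad, with $Q=0$ if there is none. Then $\mathbf E[Q^2\mid X_j]\le C$.

By (2.2), at a vertex that is not bad the path stops with probability at least $(1+D\Lambda)^{-1}$. Given the weights, the number $Z$ of such vertices on $\gamma$ is therefore dominated by a fixed geometric variable.

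By the definition of $Q$, the path has at most $\max(Q,2Z)$ vertices. The set $\mathcal C$ is connected, contains $x$, and all its vertices outside $N[\gamma]$ are bad. Hence
$$|\mathcal C|\le\max(Q,2|N[\gamma]|)\le2(D+1)\max(Q,2Z).\qquad∎$$

### 4.2 Mixed differences in $L^2$

Fix $\Lambda$ as in Lemma 7, and let $\ell=\log(1+D\Lambda)$. Fix a coordinate $j$ and start $\gamma$ at some $x\in V(j)$.

Let $U_i$ be the set of vertices joined to $N[V(i)]$ by a possibly empty path of strong edges. Put
$$\pi_i(X)=\mathbf P(\gamma\text{ meets }N[U_i]\mid X).$$
If $\gamma$ meets $N[U_i]$, then $V(i)$ meets $N[\mathcal C]$. This happens for at most $(D+1)^2|\mathcal C|$ coordinates $i$. Lemma 7 and Jensen's inequality give
$$\mathbf E\Big[\Big(\sum_i\pi_i(X)\Big)^2\,\Big|\,X_j\Big]\le C. \tag{4.2}$$

**Lemma 8.** *If $x\notin N[U_i]$, then $|K_i(G)-K_i(G-x)|\le2e^{4\ell}\pi_i(X)$.*

*Proof.* We may assume that $i$ is not an isolated vertex. Let $\omega$ be the set of edges of $M$ with no endpoint in $U_i$. Given $\omega$, the rest of $M$ has the Gibbs law of a graph $H_\omega$. The edges of $H_\omega$ are those that meet $U_i$ and have no endpoint covered by $\omega$. Since $x\notin N[U_i]$, the same description holds for $M'$ and its corresponding set $\omega'$.

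No edge leaving $U_i$ is strong or meets $V(i)$. So Lemma 3(b) gives
$$|K_i(H_\omega)-K_i(G[U_i])|\le2\ell\qquad\text{for every }\omega .$$
By (2.3), the conditional probabilities that $X_i$ does and does not contribute to $\mathcal H(M)$ are
$$h_1(\omega)=\frac1{1+e^{K_i(H_\omega)-X_i}},\qquad h_0(\omega)=\frac1{1+e^{X_i-K_i(H_\omega)}} .$$
For each $h\in\{h_0,h_1\}$, it follows that $\max h\le e^{4\ell}\min h$.

In the coupling, $H_\omega=H_{\omega'}$ unless $\gamma$ meets $N[U_i]$. Writing $\langle\cdot\rangle$ for expectation given the weights, we get
$$\big|\log\langle h(\omega)\rangle-\log\langle h(\omega')\rangle\big|\le\frac{\pi_i\max h}{\min h}\le e^{4\ell}\pi_i .$$
Finally, $K_i(G)-X_i=\log\langle h_0(\omega)\rangle-\log\langle h_1(\omega)\rangle$. The same formula with $\omega'$ gives $K_i(G-x)-X_i$. ∎

For $i\ne j$, let $a_{ij}$ be the supremum of $|\Delta_j\Delta_iF|$ over all real values of $X_i$ and $X_i'$. By (2.5) and the Lipschitz property of $F$,
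$$a_{ij}\le\min\big(|\Delta_jK_i|,\,2|X_j-X_j'|\big).$$
We deduce that
$$a_{ij}\le C(1+|X_j-X_j'|)\big(\pi_i(X)+\pi_i(X^j)\big).$$
Indeed, if $x\in N[U_i]$ for either $X$ or $X^j$, the corresponding $\pi_i$ equals one. Otherwise apply Lemma 8 to both $X$ and $X^j$, noting that $K_i(G-x)$ does not depend on $X_j$.

By (4.2), symmetry, and the second moment assumption,
$$\Big\|\sum_{i\ne j}a_{ij}\Big\|_2\le C. \tag{4.3}$$

Put $\bar a_{ij}=\mathbf E[a_{ij}\mid X_j',X_1,\dots,X_{i-1}]$. Then $|\Delta_jq_i|\le a_{ij}$ and $|\Delta_jd_i|\le\bar a_{ij}$, and neither bound depends on $X_i$. Also $|q_i|,|d_i|\le|X_i|+\mathbf E|X_i|$. So (2.9) gives
$$|\Delta_jS|\le C(A+\bar A),\qquad A=\sum_{i\ne j}a_{ij},\quad\bar A=\sum_{i\ne j}\bar a_{ij}.$$

The classical dual Doob inequality gives $\|\bar A\|_2\le2\|A\|_2$. Explicitly, with the index $j$ omitted from the sums,
$$\mathbf E\bar A^2\le2\sum_i\mathbf E\Big[\bar a_{ij}\sum_{r\le i}\bar a_{rj}\Big]=2\sum_i\mathbf E\Big[a_{ij}\sum_{r\le i}\bar a_{rj}\Big]\le2\|A\|_2\|\bar A\|_2 .$$
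Hence $\|\Delta_jS\|_2\le C$ by (4.3). Efron–Stein proves (4.1).

### 4.3 The Kolmogorov distance

Let $\sigma^2=\operatorname{Var}F$, which is of order $n$ by Lemma 4. Put $W=(F-\mathbf EF)/\sigma$ and $\delta=\delta(G)$.

Fix $z\in\mathbb R$, and let $\psi$ be the bounded solution of Stein's equation
$$\psi'(u)-u\psi(u)=\mathbf 1_{\{u\le z\}}-\Phi(z),$$
which also defines $\psi'(z)$. By [CGS, Lemma 2.3], $|\psi'|\le1$, $|u\psi(u)|\le1$, and $u\psi(u)$ is nondecreasing.

Thus $g(u)=u\psi(u)+\mathbf 1_{\{u>z\}}$ is nondecreasing, takes values in $[-1,2]$, and satisfies
$$|\psi'(u)-\psi'(u')|\le|g(u)-g(u')|.$$

Put $\xi_i=|X_i|+|X_i'|+\mathbf E|X_i|$, which bounds both $|d_i|$ and $|\Delta_iF|$. Apply (2.8) to $W$ with $\chi=\psi'$. Using the monotonicity of $g$ to bound the remainder, we obtain
$$|\mathbf P(W\le z)-\Phi(z)|\le\frac{\sqrt{\operatorname{Var}S}}{\sigma^2}+\frac1{\sigma^2}\sum_i\mathbf E\big[\xi_i^2|\Delta_ig(W)|\big]. \tag{4.4}$$
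The first term is at most $Cn^{-1/2}$ by (4.1). We split the second at $\xi_i=L$, for a constant $L$ chosen below.

**The part $\xi_i\le L$.** We use the standard bound on the total influence of a monotone function. The signs $\varsigma_i=\operatorname{sign}(X_i-X_i')$ are independent and centred. Since $g(W)$ is nondecreasing in every coordinate, $|\Delta_ig(W)|=\varsigma_i\Delta_ig(W)$. Exchanging $X_i$ and $X_i'$ gives
$$\sum_i\mathbf E|\Delta_ig(W)|=2\,\mathbf E\Big[g(W)\sum_i\varsigma_i\Big]\le4\sqrt n .$$
So this part contributes at most $CL^2n^{-1/2}$ to (4.4).

**The part $\xi_i>L$.** Let $W_i^0$ be the value of $W$ when $X_i$ is set to $0$. It is independent of $(X_i,X_i')$. Both $W(X)$ and $W(X^i)$ lie within $\xi_i/\sigma$ of it.

By Markov's inequality, $\mathbf P(|X_i|\le2\mathbf E|X_i|)\ge\frac12$. For every $u$ and every $r\ge\mathbf E|X_i|$, independence then gives
$$\mathbf P(|W_i^0-u|\le r/\sigma)\le2\,\mathbf P(|W-u|\le3r/\sigma)\le6r/\sigma+4\delta .$$
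Integrate in $u$ against the Stieltjes measure of $g$, whose mass is at most $3$. This yields
$$\mathbf E\big[|\Delta_ig(W)|\ \big|\ X_i,X_i'\big]\le3\min(1,6\xi_i/\sigma)+12\delta .$$

Insert both bounds into (4.4) and take the supremum over $z$:
$$\delta\le\frac{C(1+L^2)}{\sqrt n}+C\max_i\mathbf E\big[\xi_i^2\min(1,\xi_i/\sqrt n)\big]+C\delta\max_i\mathbf E[\xi_i^2;\xi_i>L].$$
Here $C$ does not depend on $L$. The $\xi_i$ have only two possible laws, both square integrable. Choose $L$ so that the last term is at most $\delta/2$, and move it to the left side.

Finally, the function $\varrho(u)=u^2\min(1,u/\sqrt n)$ is nondecreasing on $[0,\infty)$ and satisfies $\varrho(3u)\le27\varrho(u)$. Hence
$$\mathbf E\varrho(\xi_i)\le54\,\mathbf E\varrho(|X_i|)+Cn^{-1/2}.$$
Since $n\ge m$, Theorem 2 follows. ∎
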